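\documentclass[reqno,a4paper]{amsart}
\renewcommand{\paragraph}{\subsubsection*}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[The Skolem Problem for Sums of Hypergeometric Sequences]{The Skolem Problem for Sums of Hypergeometric Sequences with Rational Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Skolem Problem for polynomially recursive sequences in closed form: given a finite sum of hypergeometric sequences, decide whether it has a zero term. For rational parameters, the case of two summands was solved by Nosan, Pouly, Shirmohammadi and Worrell. We prove decidability for any number of summands, provided that no two of them have a quotient $R(n)\lambda^n$ with $R$ a rational function and $\lambda$ not a root of unity. Without this proviso the problem contains the Skolem Problem for linear recurrences with constant coefficients. The summands may also be multiplied by nested harmonic and binomial sums, and we obtain an effective Skolem--Mahler--Lech theorem for the whole class. In particular, one can solve every polynomial equation in $n$, factorials $(an+b)!$ and multiple harmonic sums. The results are unconditional. The proof uses primes $p$ for which all the base-$p$ digits of $n$ lie in prescribed ranges.
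\end{abstract}

\maketitle

\section{Introduction}

Sequences that satisfy a linear recurrence with polynomial coefficients are called polynomially recursive, or holonomic. They count combinatorial structures, give the average cost of algorithms, and describe the variables of simple loops. The \emph{Skolem Problem} asks whether such a sequence has a zero term. For constant coefficients it is known to be decidable up to order four~\cite{MST84,Ver85,Bac25}, and in every order the Skolem--Mahler--Lech Theorem says that the zeros form a finite set together with finitely many arithmetic progressions. For polynomial coefficients, decidability is open already in order two, and it is not known whether the zero set always has this shape.

The best understood holonomic sequences are the \emph{closed forms}, that is, the finite sums of hypergeometric sequences~\cite{PWZ96}. Nosan, Pouly, Shirmohammadi and Worrell~\cite{NPSW22} showed how to decide whether a hypergeometric sequence with rational parameters takes a given value. As they point out, this is the Skolem Problem for closed forms with two summands.

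In this paper we treat sums of arbitrary length. We prove that the Skolem Problem is decidable for every finite sum of hypergeometric sequences with rational parameters in which no two summands have a quotient $R(n)\lambda^n$, with $R$ a rational function and $\lambda$ not a root of unity. This restriction cannot be dropped without solving the classical Skolem Problem. Each summand may moreover be multiplied by a polynomial and by nested sums, such as the multiple harmonic sums
\[
\sum_{n\ge k_1>\dots>k_\ell\ge1}\frac{1}{k_1^{s_1}\cdots k_\ell^{s_\ell}} .
\]
We show that the zero set has the Skolem--Mahler--Lech shape and can be computed (Theorem~\ref{th:main}). As a consequence (Corollary~\ref{cor:poly}), one can find all solutions $n\in\NN$ of
\[
P\bigl(n,h^{(1)}_n,\dots,h^{(k)}_n,A_1(n),\dots,A_s(n)\bigr)=0 .
\]
Here $P$ is any polynomial with algebraic coefficients and the $A_i$ are any nested sums. The $h^{(i)}$ may be arbitrary quotients of factorials, or arbitrary hypergeometric sequences with rational parameters whose shift quotients tend to $\pm1$.

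An attack through asymptotics would require us to decide polynomial relations among values of the Gamma function and multiple zeta values, as we explain in Section~\ref{sec:rohrlich}. Like~\cite{NPSW22}, we use prime divisors instead. A sum is non-zero if one summand has smaller $p$-adic valuation than all the others. For two summands it is enough that the valuations differ, and primes comparable to $n$ achieve this. For longer sums such primes can fail altogether, because the least valuation may always be attained twice (Example~\ref{ex:tie}). We therefore take $p$ close to $n^{1/m}$, for a constant $m$ depending on the instance. Each of the last $m$ digits of $n$ in base $p$ contributes separately to the valuations, and estimates for exponential sums over primes allow us to prescribe all these contributions. A suitable prescription breaks every tie.

We do not treat irrational parameters, for which even the case of two summands remains open in general.

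\subsection{Related work}
The membership result of~\cite{NPSW22} has been extended to some irrational parameters. The paper~\cite{KNSW23} handles recurrences whose two coefficients have different splitting fields, or are monic and split over a quadratic field. Further cases follow from transcendence theory~\cite{Ken24} and from lower bounds on heights~\cite{KKLSSW25}. All these works concern a single hypergeometric sequence.

Procedures for the positivity of holonomic sequences, which also exclude zeros, are given in~\cite{KP10,NOW21,IS24,Hag26}. They restrict the order or the dominant characteristic roots, and the general ones are guaranteed to terminate only for initial values outside an exceptional subspace. Our procedure terminates on every sequence in its class.

Rubel~\cite[Problem~16]{Rub83} asked whether the Skolem--Mahler--Lech Theorem holds for all holonomic sequences. Bell, Burris and Yeats~\cite{BBY12} proved this when the leading and trailing coefficients of the recurrence are non-zero constants, and Wibmer~\cite{Wib15} related the question to the dynamical Mordell--Lang conjecture. The sequences considered here typically have recurrences with rational singularities, to which~\cite{BBY12} does not apply. To our knowledge, even the non-effective part of Theorem~\ref{th:main} is new.

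The ingredients of our proof have classical sources. Valuations of Pochhammer symbols were expressed through step functions by Landau and Christol~\cite{Chr86}, and the case of a single digit underlies~\cite{NPSW22}. Large primes have been used to show that multiple harmonic sums are rarely integers~\cite{EN46,HHT17}; Proposition~\ref{prop:congruence} extends the observation behind those proofs. The distribution of the fractional parts of $n/p^d$ was studied, in connection with square divisors of binomial coefficients, by S\'ark\"ozy~\cite{Sar85}, Sander~\cite{San92,San95}, and Granville and Ramar\'e~\cite{GR96}. It was applied to equalities between two binomial coefficients in~\cite{MRSTT22}. Our Proposition~\ref{prop:expsum} is a variant of their estimates, and we prove it only because we need a linear twist and computable constants. The new step is the use of these estimates to isolate one term of a long sum.

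\section{The Skolem Problem}\label{sec:problem}

All sequences take values in the field $\QQbar$ of algebraic numbers, in which we compute exactly. A sequence $\langle h_n\rangle_{n=0}^\infty$ is \emph{hypergeometric with rational parameters} if $h_0\ne0$ and
\[
h_n=r(n)h_{n-1}\qquad(n\ge1),
\]
where the \emph{shift quotient} $r\in\QQbar(x)$ is non-zero and has all its zeros and poles in $\QQ\setminus\ZZ_{>0}$. Zeros at positive integers are excluded only because they make the sequence ultimately zero.

\subsection{Types and bases}
Write $(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1)$. A \emph{type} is a finitely supported function $\tau:\QQ\cap(0,1]\to\ZZ$. We put
\[
\Pi_\tau(n):=\prod_\alpha(\alpha)_n^{\tau(\alpha)},\qquad \deg\tau:=\sum_\alpha\tau(\alpha).
\]
Factor the shift quotient of $h$ as $r(x)=\lambda\prod_i(x-1+\beta_i)^{\epsilon_i}$, with $\epsilon_i=\pm1$ and $\beta_i\in\QQ\setminus\ZZ_{\le0}$. We call $\lambda$ the \emph{base} of $h$. The \emph{type} of $h$ is the function $\tau$ for which $\tau(\alpha)$ is the sum of the $\epsilon_i$ with $\beta_i\in\alpha+\ZZ$. When sequences are multiplied, their bases multiply and their types add.

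\begin{proposition}\label{prop:normal}
If $h$ has base $\lambda$ and type $\tau$, one can compute $R\in\QQbar(x)$, with no zero or pole in $\NN$, such that $h_n=R(n)\lambda^n\Pi_\tau(n)$ for all $n\in\NN$.
\end{proposition}
\begin{proof}
We have $h_n=h_0\lambda^n\prod_i(\beta_i)_n^{\epsilon_i}$. Each $\beta_i$ can be moved into $(0,1]$ by unit steps that avoid $\ZZ_{\le0}$. One step introduces a factor $(\beta+1)_n/(\beta)_n=(n+\beta)/\beta$, or its inverse, with $\beta\notin\ZZ_{\le0}$.
\end{proof}

In particular, two sequences of the same type have a quotient $R(n)\lambda^n$, where $\lambda$ is the quotient of their bases.

\subsection{Nested sums}
A \emph{nested sum} is an expression
\begin{equation}\label{eq:nested}
A(x)=\sum_{cx\ge k_1>\dots>k_\ell\ge1}\frac{g_1(k_1)}{k_1^{s_1}}\cdots\frac{g_\ell(k_\ell)}{k_\ell^{s_\ell}}\qquad(x\ge0\text{ real}).
\end{equation}
Here $c,s_1,\dots,s_\ell$ are positive integers, and $g_i(k)$ is the constant term of $G_i^k$ for a Laurent polynomial $G_i$ over $\QQbar$ in any number of variables. We call $c$ the \emph{scale} and $s_1+\dots+s_\ell$ the \emph{weight} of $A$. Constant polynomials $G_i$ give the multiple harmonic sums and the partial sums of multiple polylogarithms. The choice $G=z(2+X+X^{-1})$ gives $g(k)=z^k\binom{2k}{k}$, and other choices give, for example, the Ap\'ery numbers.

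The weight of a product of nested sums is the sum of the weights of its factors; the empty product $1$ has weight $0$. A \emph{form of weight $w$} is a $\QQbar$-linear combination of products of weight $w$.

\begin{proposition}\label{prop:zerotest}
One can decide whether a form $B$ vanishes at all positive integers.
\end{proposition}
\begin{proof}
The constant terms of the powers of a Laurent polynomial satisfy a computable linear recurrence with polynomial coefficients~\cite{Lip88,Zei90}. Holonomic sequences are effectively closed under sums, termwise products, shifts, partial summation and restriction to arithmetic progressions~\cite{Sta80,Kau23}. So we can compute a recurrence for $\langle B(n)\rangle$, and an index beyond which it is valid and has non-vanishing leading coefficient. It remains to evaluate finitely many terms.
\end{proof}

\subsection{Separated sums}
A \emph{term} is a sequence $f(n)h_nB(n)$, where $f\in\QQbar[x]$, the sequence $h$ is hypergeometric with rational parameters, and $B$ is a product of nested sums. Its type and base are those of $h$, and its weight is that of $B$.

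\begin{definition}
A finite sum of terms is \emph{separated} if, whenever two of its terms have the same type and the same weight, the quotient of their bases is a root of unity.
\end{definition}

This condition is decidable. It puts no restriction on the bases of terms of different types, and none on growth rates. The difficult case of the Membership Problem in~\cite{NPSW22} concerns $h_n-t$, where the shift quotient of $h$ tends to $\pm1$; this is a separated sum of two terms. At the other extreme, a linear recurrence sequence with constant coefficients is ultimately a sum of terms $f(n)\lambda^n$, all of type $0$ and weight $0$. Hence the Skolem Problem for unrestricted sums of terms contains the classical Skolem Problem.

\section{Connection to the Rohrlich--Lang conjecture}\label{sec:rohrlich}

We briefly explain why asymptotic methods do not decide the Skolem Problem for separated sums. If the $\alpha_i$ and $\beta_i$ are positive rationals with $\sum_i\alpha_i=\sum_i\beta_i$, then Stirling's formula gives
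\[
\lim_{n\to\infty}\prod_{i=1}^d\frac{(\alpha_i)_n}{(\beta_i)_n}=\prod_{i=1}^d\frac{\Gamma(\beta_i)}{\Gamma(\alpha_i)} .
\]
The sequence on the left has base $1$. Multiple harmonic sums with $s_1\ge2$ converge to multiple zeta values. So every polynomial over $\QQbar$ in these numbers is the limit of a separated sum. For instance,
\[
a\,\frac{(\frac15)_n(\frac35)_n}{(\frac25)_n^2}+b\,\frac{(\frac17)_n(\frac57)_n}{(\frac37)_n^2}+c\sum_{k=1}^n\frac1{k^3}-t
\]
is separated for all $a,b,c,t\in\QQbar$, and converges to
\[
a\,\frac{\Gamma(\frac25)^2}{\Gamma(\frac15)\Gamma(\frac35)}+b\,\frac{\Gamma(\frac37)^2}{\Gamma(\frac17)\Gamma(\frac57)}+c\,\zeta(3)-t .
\]
If a limit is non-zero, numerical computation eventually bounds the zeros. To obtain an algorithm, however, one must also recognise a zero limit. For one hypergeometric sequence this is a multiplicative relation among Gamma values, the subject of Rohrlich's conjecture~\cite[Section~3]{NPSW22}. For separated sums it is an arbitrary polynomial relation. The relations among Gamma values alone are predicted by the Rohrlich--Lang conjecture, and there are analogous conjectures for multiple zeta values. All are open; see~\cite{Wal06}.

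A second obstacle appears when several terms grow at the same rate and their bases have different arguments. One then needs lower bounds for sums $\sum_ic_i\lambda_i^n$ in which the $c_i$ are products of Gamma values. The Subspace Theorem, which gives such bounds for algebraic $c_i$, is not available, so even finiteness of the zero set is unclear. The proof below avoids both obstacles.

\section{The Main Result}\label{sec:main}

We write $v_p$ for the $p$-adic valuation and $\{x\}$ for the fractional part of $x$. If $\pp$ is a prime ideal of a number field $K$, then $v_\pp$ is the corresponding valuation with value group $\ZZ$. It extends $v_p$ when $\pp$ lies above $p$ and is unramified. All implied constants are computable from the data that are fixed in the given context.

\subsection{Overview of the proof}
Fix an integer $N\ge3$ that is a common denominator of the parameters and is at least as large as every scale. We use primes $p\equiv1\pmod N$.

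\paragraph{Digits.}
For $d\ge1$ put
\begin{equation}\label{eq:digit}
j_d(n,p):=\bigl\lfloor N\{n/p^d\}\bigr\rfloor\in\{0,\dots,N-1\}.
\end{equation}
Roughly speaking, this records in which of $N$ equal ranges the $d$-th digit of $n$ in base $p$ lies. With a type $\tau$ supported on $\{\frac1N,\dots,\frac NN\}$ we associate the function
\[
F_\tau(j):=\sum_{a=1}^{j}\tau(a/N)\qquad(0\le j<N).
\]
Proposition~\ref{prop:valuation} shows that the $d$-th digit contributes $F_\tau(j_d(n,p))$ to the valuation of $\Pi_\tau(n)$, apart from a term proportional to $\deg\tau$.

\paragraph{Nested sums.}
Suppose that $n/p^m$ is bounded. Proposition~\ref{prop:congruence} shows that a form $B$ of weight $w$ has valuation at least $-mw$ at $n$, and that its leading $p$-adic coefficient is $B(n/p^m)$. Thus each digit contributes $-w$. We make the leading coefficient non-zero by placing $n/p^m$ just above a suitable integer.

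\paragraph{Breaking ties.}
Let $m_j$ be the number of $d\le m$ with $j_d(n,p)=j$. Among terms whose types have the same degree, valuations are then compared through the linear form $\sum_jm_j(F_\tau(j)-w)$. By Proposition~\ref{prop:digits} we can prescribe the $m_j$, for every large $n$. If $m_0,m_1,\dots,m_{N-1}$ decrease rapidly, the linear form induces the lexicographic order, which has a unique least element.

\begin{example}\label{ex:tie}
Let $X_n=(\frac13)_n/n!$ and $Y_n=(\frac23)_n/n!$, and consider
\[
u_n=f_1(n)X_n+f_2(n)Y_n+f_3(n)X_n^2+f_4(n)Y_n^2
\]
with non-zero $f_i\in\ZZ[x]$. We look at primes $p>3$ that divide none of the $f_i(n)$. If $p^2>3n$, then $v_p(X_n)$ and $v_p(Y_n)$ lie in $\{0,1\}$. The valuations of the four terms are therefore
\[
(0,0,0,0),\quad(1,0,2,0),\quad(0,1,0,2)\quad\text{or}\quad(1,1,2,2).
\]
The minimum is never unique, so no such prime shows that $u_n\ne0$.

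Now take $N=3$ and a prime $p\equiv1\pmod3$ with $j_1(n,p)=1$, $j_2(n,p)=2$ and $j_d(n,p)=0$ for $d\ge3$. An instance is $n=38$, $p=7$. The first two digits contribute the second and the fourth of the vectors above. The valuations are $(2,1,4,2)$, and so $u_n\ne0$. Proposition~\ref{prop:digits} supplies many such primes for every large $n$.
\end{example}

\subsection{Technical Lemmas}

\begin{proposition}\label{prop:valuation}
Let $\tau$ be supported on $\{\frac1N,\dots,\frac NN\}$, let $p\equiv1\pmod N$ be prime, and suppose that $Nn<p^{m+1}$. Then
\[
v_p(\Pi_\tau(n))=\deg\tau\cdot\sum_{d=1}^m\Bigl\lfloor\frac n{p^d}\Bigr\rfloor+\sum_{d=1}^mF_\tau(j_d(n,p)).
\]
\end{proposition}
\begin{proof}
Let $1\le a\le N$. Then $(a/N)_n=N^{-n}\prod_{k=0}^{n-1}(Nk+a)$, and no factor of the product is divisible by $p^{m+1}$. For $1\le d\le m$, we have $p^d\mid Nk+a$ if and only if $k\equiv k_d\pmod{p^d}$, where $k_d:=a(p^d-1)/N\in\{0,\dots,p^d-1\}$.

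The number of such $k$ in $\{0,\dots,n-1\}$ is $\lfloor n/p^d\rfloor+1$ if $(n\bmod p^d)>k_d$, and $\lfloor n/p^d\rfloor$ otherwise. Since $0<a/N\le1$, an integer exceeds $k_d$ exactly when it is at least $k_d+a/N=ap^d/N$. So the first case occurs exactly when $\{n/p^d\}\ge a/N$, that is, when $a\le j_d(n,p)$. Multiply by $\tau(a/N)$ and sum over $a$ and $d$.
\end{proof}

\begin{proposition}\label{prop:congruence}
Let $B$ be a form of weight $w$ with scales at most $N$. Let $K$ be a number field containing its coefficients and those of its Laurent polynomials. Let $\pp$ be a prime of $K$ above $p$ at which all these coefficients are integral, and let $m\ge1$ be a multiple of the residue degree of $\pp$. If $Nn<p^{m+1}$, then $p^{mw}B(n)$ and $B(n/p^m)$ are integral at $\pp$, and
\[
p^{mw}B(n)\equiv B(n/p^m)\pmod\pp .
\]
\end{proposition}
\begin{proof}
The assertion is preserved by products and by linear combinations with $\pp$-integral coefficients. So we may assume that $B$ is the nested sum~\eqref{eq:nested}. Then
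\[
p^{mw}B(n)=\sum_{cn\ge k_1>\dots>k_\ell\ge1}\ \prod_{i=1}^\ell g_i(k_i)\Bigl(\frac{p^m}{k_i}\Bigr)^{s_i}.
\]
Every $k_i$ is less than $p^{m+1}$, so $p^m/k_i$ is integral at $\pp$. It is divisible by $\pp$ unless $k_i=p^mk_i'$ for an integer $k_i'$. Since all $s_i\ge1$, only the tuples with $k_i=p^mk_i'$ for every $i$ survive modulo $\pp$. These correspond to the tuples $cn/p^m\ge k_1'>\dots>k_\ell'\ge1$, whose entries are less than $p$.

It remains to see that $g_i(p^mk')\equiv g_i(k')\pmod\pp$. By the choice of $m$, the map $x\mapsto x^{p^m}$ is the identity on the residue field. Thus $H(\mathbf X)^{p^m}\equiv H(\mathbf X^{p^m})\pmod\pp$ for every $\pp$-integral Laurent polynomial $H$. Take $H=G_i^{k'}$ and compare constant terms.
\end{proof}

We next construct primes with prescribed digits. Let $\Lambda$ be the von Mangoldt function and write $\ee(x)=\exp(2\pi ix)$. The following estimate is proved in Appendix~\ref{app:expsum}.

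\begin{proposition}\label{prop:expsum}
Fix integers $m\ge2$ and $Y\ge1$, and integers $a_1,\dots,a_{m-1}$, not all zero. There is a computable $\eta>0$ such that
\[
\sum_{L<k\le L'}\Lambda(k)\,\ee\Bigl(\beta k+X\sum_{d=1}^{m-1}\frac{a_d}{k^d}\Bigr)\ll L^{1-\eta},
\]
uniformly for real $\beta,L,L',X$ with $2\le L<L'\le2L$ and $L^m\le X\le YL^m$.
\end{proposition}

We also use the prime number theorem for a fixed modulus $N\ge3$, in the form
\begin{equation}\label{eq:pnt}
\sum_{\substack{k\le x\\k\equiv1\ (\mathrm{mod}\ N)}}\Lambda(k)=\frac x{\varphi(N)}+O\Bigl(\frac x{\log x}\Bigr)\qquad(x\ge2),
\end{equation}
with an explicit constant depending on $N$~\cite[Theorem~1.1]{BMOR18}.

\begin{proposition}\label{prop:digits}
Let $N\ge3$, $m\ge2$ and $y\ge1$ be integers, and let $j_1,\dots,j_{m-1}\in\{0,\dots,N-1\}$. One can compute $n_0$ and a rational $\gamma>0$ such that, for every $n\ge n_0$, there are at least $\gamma n^{1/m}/\log n$ primes $p\equiv1\pmod N$ with
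\[
y\le\frac n{p^m}<y+\frac1N\qquad\text{and}\qquad j_d(n,p)=j_d\quad(1\le d<m).
\]
\end{proposition}
\begin{proof}
Put $L=(n/(y+\frac1N))^{1/m}$ and $L'=(n/y)^{1/m}$. The first condition says that $L<p\le L'$. The quotient $\kappa=L'/L$ lies in $(1,2)$ and does not depend on $n$.

Let $\xi_d=(j_d+\frac12)/N$. For a positive integer $J$, consider the trigonometric polynomial
\[
\phi(x_1,\dots,x_{m-1})=\prod_{d=1}^{m-1}\cos^{2J}\bigl(\pi(x_d-\xi_d)\bigr)-\cos^{2J}\Bigl(\frac\pi{2N}\Bigr).
\]
It has period $1$ in each variable, and $|\phi|\le1$. If $\phi(x)>0$, then each $x_d$ is at distance less than $1/(2N)$ from $\xi_d$ modulo $1$, so $\lfloor N\{x_d\}\rfloor=j_d$. The constant Fourier coefficient of $\phi$ is
\[
\phi_0=\Bigl(4^{-J}\binom{2J}J\Bigr)^{m-1}-\cos^{2J}\Bigl(\frac\pi{2N}\Bigr)\ge(2J+1)^{1-m}-\cos^{2J}\Bigl(\frac\pi{2N}\Bigr).
\]
We fix $J$ so large that the right-hand side is positive.

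Now expand $\phi$ into its finitely many Fourier modes. To the constant mode we apply~\eqref{eq:pnt}. In the other modes we detect the condition $k\equiv1\pmod N$ by $\frac1N\sum_{b=0}^{N-1}\ee(b(k-1)/N)$, and apply Proposition~\ref{prop:expsum} with $X=n$, $Y=y+1$ and $\beta=b/N$. This gives
\[
\sum_{\substack{L<k\le L'\\k\equiv1\ (\mathrm{mod}\ N)}}\Lambda(k)\,\phi\Bigl(\frac nk,\dots,\frac n{k^{m-1}}\Bigr)=\frac{\phi_0(\kappa-1)}{\varphi(N)}L+O\Bigl(\frac L{\log L}\Bigr).
\]
Proper prime powers contribute $O(L^{1/2}\log L)$ to the left-hand side. A prime contributes at most $\log L'$ if it has the required digits, and at most $0$ otherwise. The result follows.
\end{proof}

\subsection{The Main Theorem}

A \emph{block} of type $\tau$, weight $w$ and base $\lambda\ne0$ is an expression
\begin{equation}\label{eq:block}
T(n)=\lambda^n\,\Pi_\tau(n)\sum_{t=0}^Dn^tB_t(n),
\end{equation}
where $B_0,\dots,B_D$ are forms of weight $w$. The block is \emph{null} if every $B_t$ vanishes at all positive integers. By Proposition~\ref{prop:zerotest} this is decidable.

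Given finitely many blocks, fix $N\ge3$ such that all their types are supported on $\{\frac1N,\dots,\frac NN\}$ and all their scales are at most $N$. The \emph{signature} of~\eqref{eq:block} is
\[
\sigma=\bigl(\deg\tau;\ F_\tau(0)-w,\ \dots,\ F_\tau(N-1)-w\bigr)\in\ZZ^{N+1}.
\]
The signature determines the pair $(\tau,w)$. Indeed, $F_\tau(0)=0$ gives $w$, the differences of $F_\tau$ give $\tau(a/N)$ for $a<N$, and $\deg\tau$ then gives $\tau(1)$. We order signatures lexicographically.

\begin{proposition}\label{prop:isolate}
Let $T_0,\dots,T_k$ be blocks. Suppose that $T_0$ is not null and that its signature is smaller than that of each of $T_1,\dots,T_k$. Then one can compute $n_0$ such that $T_0(n)+\dots+T_k(n)\ne0$ for all $n\ge n_0$.
\end{proposition}
\begin{proof}
Let $\tau_i$, $w_i$ and $\sigma_i$ be the type, weight and signature of $T_i$. Let $K$ be a number field containing all the bases and all the coefficients that occur in the blocks, including those of the Laurent polynomials.

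\emph{Choice of the leading digit.} Let $B_0,\dots,B_D$ be the forms of $T_0$. As $T_0$ is not null, a search finds an integer $y\ge1$ for which the polynomial
\[
Q(x):=\sum_{t=0}^DB_t(y)\,x^t\in K[x]
\]
is non-zero.

\emph{Choice of the other digits.} Let $C\ge1$ be an integer bounding the absolute values of all coordinates of all $\sigma_i-\sigma_0$. Put
\[
m_j:=2\,[K:\QQ]!\,(C+1)^{N-1-j}\quad(0\le j<N),\qquad m:=\sum_{j=0}^{N-1}m_j .
\]
Then $m\ge2$, and $m$ is a multiple of the residue degree of every prime of $K$. Choose a sequence $j_1,\dots,j_m$ in which each $j\in\{0,\dots,N-1\}$ occurs exactly $m_j$ times and $j_m=0$. Define
\[
\mu_i:=\sum_{j=0}^{N-1}m_j\bigl(F_{\tau_i}(j)-w_i\bigr).
\]
Clearly $|\mu_i-\mu_0|\le Cm$. Since $m_j>C\sum_{j'>j}m_{j'}$ for every $j$, the hypothesis on signatures shows that for each $i\ge1$,
\begin{equation}\label{eq:lex}
\text{either}\quad\deg\tau_i>\deg\tau_0,\qquad\text{or}\quad\deg\tau_i=\deg\tau_0\ \text{ and }\ \mu_i>\mu_0 .
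\end{equation}

\emph{Choice of the prime.} Apply Proposition~\ref{prop:digits} to $N,m,y$ and $j_1,\dots,j_{m-1}$. For large $n$ it yields at least $\gamma n^{1/m}/\log n$ primes $p$, all greater than $(n/(y+1))^{1/m}$. Hence, for $n$ beyond a computable bound, each of them has the following properties:
\begin{enumerate}
\item $p>N(y+1)$ and $p>Cm$;
\item $p$ is unramified in $K$, and at the primes of $K$ above $p$ all the bases are units and all the coefficients are integral.
\end{enumerate}
Fix a positive integer $q$ such that $qQ$ has algebraic integer coefficients. For $n$ beyond a computable bound, the norm of $qQ(n)$ is a non-zero integer of absolute value $n^{O(1)}$, so it has $O(\log n)$ prime divisors. We can therefore compute $n_0$ such that, for every $n\ge n_0$, one of our primes $p$ satisfies (1) and (2) and divides neither $q$ nor this norm. Let $\pp$ be a prime of $K$ above $p$. Then $v_\pp(Q(n))=0$.

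\emph{Comparison of valuations.} We have $y\le n/p^m<y+\frac1N$. This gives $j_m(n,p)=0=j_m$, and together with (1) it gives $Nn<p^{m+1}$. Put $\Sigma:=\sum_{d=1}^m\lfloor n/p^d\rfloor$, so that $\Sigma\ge p^{m-1}>Cm$. By Proposition~\ref{prop:valuation},
\[
v_\pp(\Pi_{\tau_i}(n))-mw_i=\Sigma\deg\tau_i+\mu_i .
\]
By Proposition~\ref{prop:congruence}, each form of $T_i$ has valuation at least $-mw_i$ at $n$. Hence
\begin{equation}\label{eq:lower}
v_\pp(T_i(n))\ge\Sigma\deg\tau_i+\mu_i\qquad(1\le i\le k).
\end{equation}
For every scale $c\le N$ we have $\lfloor cn/p^m\rfloor=cy$, and so $B_t(n/p^m)=B_t(y)$. Proposition~\ref{prop:congruence} thus gives
\[
p^{mw_0}\sum_{t=0}^Dn^tB_t(n)\equiv Q(n)\not\equiv0\pmod\pp ,
\]
and therefore
\begin{equation}\label{eq:exact}
v_\pp(T_0(n))=\Sigma\deg\tau_0+\mu_0 .
\end{equation}
Since $\Sigma>Cm\ge|\mu_i-\mu_0|$, it follows from~\eqref{eq:lex}, \eqref{eq:lower} and~\eqref{eq:exact} that $v_\pp(T_i(n))>v_\pp(T_0(n))$ for all $i\ge1$. The sum $T_0(n)+\dots+T_k(n)$ then has the finite valuation~\eqref{eq:exact}, and is non-zero.
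\end{proof}

\begin{theorem}\label{th:main}
Let $\langle u_n\rangle_{n=0}^\infty$ be a separated sum. Then $\{n\in\NN:u_n=0\}$ is the union of a finite set and finitely many arithmetic progressions, and these can be computed. In particular, the Skolem Problem is decidable for separated sums.
\end{theorem}
\begin{proof}
Write each hypergeometric factor as $R(n)\lambda^n\Pi_\tau(n)$ by Proposition~\ref{prop:normal}, and multiply $u_n$ by the denominators of the rational functions $R$. These have no zero in $\NN$, so the zero set is unchanged.

For each pair $(\tau,w)$ that occurs, let $\lambda_{\tau,w}$ be the base of one term of type $\tau$ and weight $w$. By separation, we can compute $M\ge1$ such that every term of this type and weight has base $\zeta\lambda_{\tau,w}$ with $\zeta^M=1$. Fix a residue $\rho$ modulo $M$. For $n\equiv\rho\pmod M$ we have $(\zeta\lambda_{\tau,w})^n=\zeta^\rho\lambda_{\tau,w}^n$. So on this residue class the terms of type $\tau$ and weight $w$ add up to a single block. It follows that $u_n$ agrees on the class with a sum of blocks whose signatures are pairwise distinct.

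Delete the null blocks, which does not change the values at positive integers. If no block remains, then $u_n=0$ for all positive $n\equiv\rho\pmod M$. Otherwise let $T_0$ be the remaining block of least signature. Proposition~\ref{prop:isolate} gives a computable bound on the zeros of $u$ in the class. The zeros below this bound, and the value $u_0$, are dealt with by direct evaluation.
\end{proof}

For several natural families of sequences, every polynomial expression is separated.

\begin{corollary}\label{cor:poly}
Let $h^{(1)},\dots,h^{(k)}$ be hypergeometric sequences with rational parameters that satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] all their bases are roots of unity;
\item[(b)] their types are linearly independent over $\ZZ$;
\item[(c)] each is a quotient of products of factorials $(an+b)!$, with integers $a\ge1$ and $b\ge0$.
\end{enumerate}
Let $A_1,\dots,A_s$ be nested sums and let $P$ be a polynomial over $\QQbar$. Then the set of $n\in\NN$ with
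\[
P\bigl(n,h^{(1)}_n,\dots,h^{(k)}_n,A_1(n),\dots,A_s(n)\bigr)=0
\]
is a computable union of a finite set and finitely many arithmetic progressions.
\end{corollary}
\begin{proof}
Each monomial of $P$ gives a term, and we check that their sum is separated. This is clear in case~(a). In case~(b), the type of a term determines the exponents of the $h^{(i)}$ in it, and hence its base.

In case~(c), the sequence $(an+b)!$ has base $a^a$, and its type $\tau_a$ is the indicator function of $\{\frac1a,\dots,\frac aa\}$. The types $\tau_a$ are linearly independent: evaluate a non-trivial combination at $1/a$, for the largest $a$ that occurs. A product of powers of factorials has type $\sum_ac_a\tau_a$ and base $\prod_aa^{ac_a}$ for the same integers $c_a$. So again the type determines the base.
\end{proof}

Replacing $P$ by $P-t$ decides the Membership Problem for all these sequences. The proof also gives a general form of the non-integrality theorems of~\cite{EN46,HHT17}, though without their explicit lists of exceptions.

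\begin{corollary}
Let $u_n=P(n,A_1(n),\dots,A_s(n))$, with $P$ a polynomial over $\QQbar$ and the $A_i$ nested sums. Either $u$ agrees with a polynomial on the positive integers, or the set of $n$ for which $u_n$ is an algebraic integer is finite and computable.
\end{corollary}
\begin{proof}
The sequence is a sum of blocks of type $0$ and base $1$, one for each weight. Delete the null blocks. If no block of positive weight remains, the first alternative holds. Otherwise the block of largest weight $w\ge1$ has the least signature. For every $n\ge n_0$, equation~\eqref{eq:exact} then gives a prime $\pp$ with $v_\pp(u_n)=-mw<0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Proposition~\ref{prop:isolate} needs less than separation, since only the least signature has to belong to a single block. The other blocks may have arbitrary bases. They may even be multiplied by arbitrary sequences of algebraic integers of $K$, because~\eqref{eq:lower} remains true. If the least signature does occur with several bases, our argument shows that a zero at $n$ forces the $n$-th term of a certain linear recurrence sequence to be divisible by every prime $\pp$ that we construct. We cannot rule this out in general. In particular, we do not know whether the Skolem Problem for unrestricted sums of terms reduces to the classical Skolem Problem.

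Rationality of the parameters enters through Proposition~\ref{prop:valuation}: a rational number occupies a predictable position modulo $p^d$. For an irrational parameter one would have to control the roots of a polynomial congruence modulo $p^d$ jointly with the digits of $n$. This remains the obstacle to deciding the Membership Problem for all hypergeometric sequences. Finally, our method gives no information on limits or signs, and so does not apply to the Threshold Problem of~\cite{NPSW22}.

\appendix

\section{Proof of Proposition~\ref{prop:expsum}}\label{app:expsum}

Implied constants depend only on $m$, $Y$ and the $a_d$. We may assume that $L$ exceeds a computable constant.

\paragraph{Sums over intervals.}
We use van der Corput's derivative test~\cite[Theorems~5.9, 5.11 and~5.13]{Tit86}. Let $\nu\ge2$ and $R=2^{\nu-1}$. Let $\psi$ be a smooth real function on an interval $I$ of length $|I|\ge1$, with $|\psi^{(\nu)}|\asymp\theta$ throughout $I$. Then
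\begin{equation}\label{eq:vdc}
\sum_{v\in I}\ee(\psi(v))\ll|I|\,\theta^{1/(2R-2)}+|I|^{1-2/R}\,\theta^{-1/(2R-2)},
\end{equation}
with a constant that is computable from $\nu$ and the constants in the hypothesis.

Put $\delta=2^{-2m-2}$. We claim that if $V\ge2$, $I\subseteq[V,2V]$ and
\begin{equation}\label{eq:hyp}
V^{1/2}\le W\le V^{2m},\qquad|\psi^{(\nu)}|\asymp WV^{-\nu}\ \text{ on $I$ for }2\le\nu\le2m+1,
\end{equation}
then
\begin{equation}\label{eq:saving}
\sum_{v\in I}\ee(\psi(v))\ll V^{1-\delta}.
\end{equation}
This is trivial if $|I|<1$. Otherwise write $W=V^\omega$ and take $\nu=\lfloor\omega+\frac32\rfloor$. Then $2\le\nu\le2m+1$, and $\theta=WV^{-\nu}$ lies between $V^{-3/2}$ and $V^{-1/2}$. The first term of~\eqref{eq:vdc} is at most $V^{1-1/(4R-4)}$. The second is at most $V^{1-2/R+3/(4R-4)}$, which is no larger because $2/R\ge1/(R-1)$. As $R\le2^{2m}$, the claim follows.

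\paragraph{Decomposition.}
Write $\Phi(x)=\beta x+X\sum_da_dx^{-d}$. Let $d_0$ be the least index with $a_{d_0}\ne0$, and put $H=XL^{-d_0}$. Then
\[
L\le H\le YL^{m-1}.
\]
Let $Z=L^{1/4}$. Vaughan's identity~\cite[Proposition~13.4]{IK04} states that, for $k>Z$,
\[
\Lambda(k)=\sum_{\substack{b\mid k\\b\le Z}}\mu(b)\log\frac kb-\sum_{\substack{bc\mid k\\b,c\le Z}}\mu(b)\Lambda(c)+\sum_{\substack{bc\mid k\\b,c>Z}}\mu(b)\Lambda(c),
\]
where $\mu$ is the M\"obius function. We multiply by $\ee(\Phi(k))$ and sum over $L<k\le L'$.

\paragraph{Linear sums.}
After partial summation, the first two terms contribute
\[
\ll\log L\sum_{u\le L^{1/2}}\ \max_{I\subseteq[L/u,\,2L/u]}\Bigl|\sum_{v\in I}\ee(\Phi(uv))\Bigr| .
\]
Fix $u$, and put $V=L/u\ge L^{1/2}$ and $\psi(v)=\Phi(uv)$. For $\nu\ge2$,
\[
\psi^{(\nu)}(v)=(-1)^\nu v^{-\nu}X\sum_da_d\,(d)_\nu\,(uv)^{-d}.
\]
Since $uv\asymp L$, the summand with $d=d_0$ exceeds each of the others by a factor $\gg L$. So~\eqref{eq:hyp} holds with $W=H$, and the inner sum is $\ll V^{1-\delta}\le L^{1-\delta/2}/u$. The total contribution is $\ll L^{1-\delta/2}\log^2L$.

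\paragraph{Bilinear sums.}
Put $\varepsilon=\delta/16$. In the third term write $v=c$ and $u=k/c$, and split both ranges dyadically. We obtain $O(\log^2L)$ sums of the form
\[
S=\sum_{U<u\le2U}\ \sum_{\substack{V<v\le2V\\L<uv\le L'}}b_u\,b'_v\,\ee(\Phi(uv)),
\]
where $U,V\ge Z$ and $L/4<UV<2L$, and where $|b_u|,|b'_v|\ll L^\varepsilon$ by the divisor bound. By symmetry we may assume $U\le V$, so that $V>L^{1/2}/2$. The Cauchy--Schwarz inequality gives
\[
|S|^2\ll L^{4\varepsilon}V\sum_{U<u_1,u_2\le2U}\Bigl|\sum_{v\in I(u_1,u_2)}\ee\bigl(\Phi(u_1v)-\Phi(u_2v)\bigr)\Bigr|,
\]
where each $I(u_1,u_2)$ is a subinterval of $[V,2V]$.

Let $u_1\ne u_2$ and $\psi(v)=\Phi(u_1v)-\Phi(u_2v)$. For $\nu\ge2$,
\[
\psi^{(\nu)}(v)=(-1)^\nu v^{-\nu}X\sum_da_d\,(d)_\nu\,(u_1^{-d}-u_2^{-d})\,v^{-d}.
\]
We have $|u_1^{-d}-u_2^{-d}|\asymp|u_1-u_2|U^{-d-1}$, so again the summand with $d=d_0$ dominates. Thus $|\psi^{(\nu)}|\asymp WV^{-\nu}$ with $W=H|u_1-u_2|/U$. Moreover
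\[
W\ge L/U>V/2\ge V^{1/2}\qquad\text{and}\qquad W\le H\le YL^{m-1}\le V^{2m}.
\]
So~\eqref{eq:saving} applies. Estimating the terms with $u_1=u_2$ trivially, we get
\[
|S|^2\ll L^{4\varepsilon}V\bigl(UV+U^2V^{1-\delta}\bigr)\ll L^{2+4\varepsilon}\bigl(L^{-1/4}+L^{-\delta/2}\bigr).
\]
Hence $S\ll L^{1-\delta/8}$, and the proposition holds with $\eta=\delta/10$.\qed

\end{document}
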